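\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Filling metric spaces in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the isoperimetric inequality of Liokumovich, Lishak, Nabutovsky and Rotman. It says that a continuous map $f$ with compact image, from a closed subset $Y$ of a metric space $X$ to a Banach space, satisfies
$$\inf_F\HC_{m+1}(F(X))\leq const(m)\HC_m(f(Y))^{\frac{m+1}{m}}$$
for every real $m>0$, where $F$ runs over the continuous extensions of $f$ to $X$. We construct one covering of $f(Y)$ of multiplicity at most $\lceil m\rceil$, move along straight lines to its nerve, and contract the nerve to a point.

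The same argument gives the accompanying filling radius estimate, with a constant linear in $m$, and the boxing inequality of Avvakumov and Nabutovsky.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Isoperimetric inequalities.}

Let $m>0$ be a real number. The {\it Hausdorff content} $\HC_m(A)$ of a subset $A$ of a metric space is the infimum of the sums $\sum_i r_i^m$, where $r_i$ are the radii of countably many balls covering $A$. If $Y\subset X$ and $f:Y\to B$ is continuous, write $\cF_m(f,X,B)$ for the infimum of $\HC_m(F(X))$ over all continuous extensions $F:X\to B$ of $f$. Throughout the paper
$$n=\lceil m\rceil,\qquad c(m)=\begin{cases}1,&0<m\leq 1,\\ 10m,&m>1.\end{cases}$$

Our purpose is to give a short proof of the following theorem of Y.~Liokumovich, B.~Lishak, A.~Nabutovsky and R.~Rotman (\cite[Theorem 1.1]{LLNR}).

\begin{theorem}\label{iso}
Let $m>0$, let $Y$ be a closed subset of a metric space $X$, and let $f$ be a continuous map from $Y$ to a Banach space $B$ such that $f(Y)$ is compact. Then
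$$\cF_{m+1}(f,X,B)\leq c(m)^{m+1}\HC_m(f(Y))^{\frac{m+1}{m}}.$$
\end{theorem}

Theorem 3.1 of \cite{LLNR} also says where the filling lies, and we prove this too. Denote by $N_R(Z)$ the open $R$-neighbourhood of $Z\subset B$. By a {\it polyhedron of dimension $\leq k$} in $B$ we mean a finite union of convex hulls of at most $k+1$ points each.

\begin{theorem}\label{full}
In the setting of Theorem \ref{iso}, assume that $Z=f(Y)$ is non-empty, and let $C\subset B$ be a convex set containing $Z$. Let $h>\HC_m(Z)$ and $R=4nh^{1/m}$. Then there exist a continuous extension $F:X\to C$ of $f$, a set $E\subset N_R(Z)$ and a polyhedron $W\subset C$ of dimension $\leq n$ such that
\begin{equation}\label{eq:main}
F(X)\subset E\cup W,\qquad \HC_m(E)\leq c(m)^m h,
\end{equation}
and therefore
\begin{equation}\label{eq:iso}
\HC_{m+1}(F(X))\leq c(m)^{m+1}h^{\frac{m+1}{m}}.
\end{equation}
If $P$ is an $(n-1)$-connected, relatively open subset of $C$ that contains $N_R(Z)\cap C$, then one can arrange that $W$ and $F(X)$ lie in $P$.
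\end{theorem}

Letting $h$ decrease to $\HC_m(Z)$ gives Theorem \ref{iso}. (If $Y$ is empty, use a constant map.)

\medskip\noindent
{\bf Remarks.} 1. When $C$ is a closed ball, Theorem \ref{full} contains \cite[Theorem 3.1]{LLNR}. In our indexing the constants there are $(100(m+1))^{m+1}$ for the content and $(1500(m+1))^{m+1}$ for the radius. Ours are smaller for every $m$.

\noindent
2. In \cite[Theorem 1.1]{LLNR} the constant is quoted as $(100m)^m$. Since $10m\leq 10^m$ for $m\geq 1$, we have $c(m)^{m+1}\leq(100m)^m$ for all $m\geq\frac1{100}$. For smaller $m$ the quoted value is less than $1$ and has to be corrected, because the constant $1$ is optimal for all $m\leq1$. Indeed, let $X$ be the unit disc in the Euclidean plane and $f$ the inclusion of its boundary $Y$. Then $\HC_m(Y)\leq1$, and the image of every extension contains $X$. Comparing areas gives $\HC_2(X)\geq1$, so $\HC_{m+1}(X)\geq1$ by (\ref{eq:mono}) below.

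\subsection{The boxing inequality and Urysohn width.}

S.~Avvakumov and A.~Nabutovsky strengthened the result of \cite{LLNR} to a {\it boxing inequality}, in which the trace of a homotopy is measured by $\HC_m$ instead of $\HC_{m+1}$ (\cite[Theorem 1.5]{AN}). Our proof gives it in the following form.

\begin{corollary}\label{boxing}
Let $Z$ be a non-empty compact subset of a Banach space $B$, and let $h>\HC_m(Z)$. There exist a polyhedron $K\subset B$ of dimension $\leq n-1$ and a Lipschitz map $\phi:Z\to K$ such that every segment $[z,\phi(z)]$ has length less than $2nh^{1/m}$, and the union of these segments has $\HC_m$ at most $c(m)^mh$.
\end{corollary}

The Urysohn width $UW_k(Z)$ is the infimum of $d$ such that $Z$ maps continuously to a $k$-dimensional complex with fibers of diameter $\leq d$. Every compact metric space $Z$ embeds isometrically in a Banach space, so for integer $m$ the corollary yields
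$$UW_{m-1}(Z)\leq 4m\HC_m(Z)^{\frac1m}.$$
An inequality of this form was conjectured by L.~Guth (\cite{Gu2}) and first proven in \cite{LLNR}. P.~Papasoglu (\cite{P}) then found a short proof based on minimal separating sets, related to Guth's use of the Schoen--Yau method in \cite{Gu1}. Nabutovsky (\cite{N}) simplified it and obtained the constant $8m$.

The isoperimetric and boxing inequalities were proven by a longer route, which goes back to M.~Gromov (\cite{Gr}) and S.~Wenger (\cite{W}). In \cite{LLNR} one cuts off parts of $Z$ and fills the cuts by induction on $m$. This is repeated until the content is tiny, and the remainder is handled by a reduction to finite dimensions and a Federer--Fleming deformation. The proof in \cite{AN} dispenses with the cone inequality of \cite{LLNR}, but follows the same scheme.

Both papers remark that Papasoglu's method does not appear to give fillings. The obstacle pointed out in \cite{AN} is that the Lipschitz constant of the map to the complex cannot be controlled. We do not control it either. Instead, we make each point move only within a ball whose size is paid for by the nearby part of a fixed covering of $Z$. No iterated surgery, cone inequality, deformation theorem or finite-dimensional reduction is then needed.

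\subsection{Some standard facts.}\label{facts}

We will use the following.

\begin{enumerate}
\item Hausdorff content is monotone and subadditive. If $Z$ is compact and $h>\HC_m(Z)$, then $Z$ is covered by finitely many open balls, each meeting $Z$, with radii $r_i>0$ such that $\sum_i r_i^m<h$.

\item If $0<s\leq t$, then $\sum_i r_i^t\leq(\sum_i r_i^s)^{t/s}$, and so
\begin{equation}\label{eq:mono}
\HC_t(A)\leq\HC_s(A)^{t/s}.
\end{equation}

\item A polyhedron of dimension $\leq k$ can be triangulated by finitely many affine simplices of dimension $\leq k$. For $s>k$ its $s$-dimensional Hausdorff measure and content are zero.

\item Dugundji's theorem (\cite[Theorem 4.1]{Du}): a continuous map $f$ from a closed subset $Y$ of a metric space $X$ to a normed space extends to a continuous map from $X$ to the convex hull of $f(Y)$.
\end{enumerate}

\subsection{Plan of the paper.}

In section 2 we fix a nearly optimal finite covering of $Z$ by balls $\beta_i$. To each $\beta_i$ we attach a larger ball $D_i$, in which this covering has density exactly $(2m)^{-m}$. The Vitali argument bounds the content of the union $E$ of the doubled balls $2D_i$. Working with a fixed covering, stopping at a prescribed density and applying the Vitali argument are all taken from \cite[Proposition 3.3]{LLNR}, which adapts \cite{W}.

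Next we split the balls $\beta_i$ into $n$ families, so that every connected cluster in each family fits into one of the $D_i$. This is done by Papasoglu's exchange argument. We integrate over the radius as in \cite{N}, where the radius of the test ball is already allowed to depend on its center. We minimize over finite sets, as Avvakumov, Balitskiy, Hubard and Karasev do for the vertices of a simplicial complex in \cite{ABHK}. The new point is the constraint in the minimization. In \cite{P} and \cite{N} all pieces obey one common bound on their size, while here each piece has to lie in one of the balls $D_i$, whose radii may be very different.

In section 3 we move $Z$ along straight lines to the nerve of the covering by clusters. Because of the constraint, this homotopy stays in $E$. The idea of estimating a homotopy simply by the balls that contain it appears in \cite{AN}. Finally, the nerve is contracted within a polyhedron of dimension $\leq n<m+1$, which contributes nothing to $\HC_{m+1}$.

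\section{Coverings of small multiplicity and Hausdorff content}

From now on we assume that $B\neq\{0\}$, as otherwise there is nothing to prove.

\begin{proposition}\label{cover}
Let $Z\subset B$ be non-empty and compact, $h>\HC_m(Z)$ and $R=4nh^{1/m}$. There exist bounded open sets $U_1,\ldots,U_N\subset B$ covering $Z$, points $p_1,\ldots,p_N\in Z$, and a set $E\subset N_R(Z)$ with $\HC_m(E)\leq c(m)^mh$, such that for every $x\in\bigcup_aU_a$:
\begin{itemize}
\item[(a)] $x\in U_a$ for at most $n$ indices $a$;
\item[(b)] the convex hull of $\{x\}\cup\{p_a: x\in U_a\}$ is contained in $E$;
\item[(c)] $\|x-p_a\|<R/2$ whenever $x\in U_a$.
\end{itemize}
\end{proposition}

Fix a finite covering of $Z$ by open balls $\beta_i$, $i\in I$, each meeting $Z$, whose radii $r_i>0$ satisfy $\sum_i r_i^m<h$.

\subsection{The case $m\leq1$.}\label{small}

Here we merge balls, as in \cite[section 3.1]{LLNR}. Two intersecting open balls with centers $x,x'$ and radii $r,r'$ lie in the open ball of radius $r+r'$ centered at $\frac{rx+r'x'}{r+r'}$, and $(r+r')^m\leq r^m+(r')^m$. So we may assume that the $\beta_i$ are disjoint. Take these balls as the sets $U_a$, let $E$ be their union, and choose any $p_a\in U_a\cap Z$. All assertions hold, since the balls are disjoint, convex and of radius less than $h^{1/m}$.

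In the rest of this section $m>1$.

\subsection{Balls of prescribed density.}

Choose points $z_i\in\beta_i\cap Z$, and denote by $D(z,t)$ the closed ball with center $z$ and radius $t$. For $J\subset I$, $i\in I$, $t>0$ and any real $s$ put
$$w_s(J)=\sum_{j\in J}r_j^s,\qquad J(i,t)=\{j\in J:\ \beta_j\cap D(z_i,t)\neq\emptyset\}.$$
The set of $t>0$ with $w_m(I(i,t))\geq(t/2m)^m$ is bounded and contains $2mr_i$. Let $T_i$ be its supremum. As $w_m(I(i,t))$ is non-decreasing in $t$, approaching $T_i$ from within this set and from above gives
\begin{equation}\label{eq:density}
w_m(I(i,T_i))=\Big(\frac{T_i}{2m}\Big)^m.
\end{equation}
In particular, $T_i<2mh^{1/m}\leq R/2$. Define
$$D_i=D(z_i,T_i),\qquad E=\bigcup_{i\in I}D(z_i,2T_i)\subset N_R(Z).$$

\begin{lemma}\label{vitali}
$\HC_m(E)\leq(10m)^mh$.
\end{lemma}

\begin{proof}
Write $I_i=I(i,T_i)$. Go through the indices in order of non-increasing $T_i$, and select $i$ if $I_i$ is disjoint from $I_l$ for all previously selected $l$. Then for every $i\in I$ there is a selected $l$, possibly $i$ itself, such that $T_l\geq T_i$ and $I_i\cap I_l$ contains some $j$. By (\ref{eq:density}), $2r_j\leq T_l$. The ball $\beta_j$ meets both $D_i$ and $D_l$, so
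$$\|z_i-z_l\|\leq T_i+2r_j+T_l\leq3T_l,$$
and $D(z_i,2T_i)\subset D(z_l,5T_l)$. Summing over the selected $l$, for which the sets $I_l$ are disjoint, we get
$$\HC_m(E)\leq\sum_l(5T_l)^m=(10m)^m\sum_l w_m(I_l)\leq(10m)^mh.$$
\end{proof}

\subsection{Minimal separating families.}

A {\it cluster} of $J\subset I$ is a connected component of $\bigcup_{j\in J}\beta_j$. It is a union of some of these balls, and so it is open. Call $J$ {\it scattered} if each of its clusters is contained in one of the balls $D_l$, $l\in I$. The empty set is scattered.

\begin{lemma}\label{split}
The set $I$ is a union of $n$ scattered sets.
\end{lemma}

\begin{proof}
Put $J_0=I$. For $k=1,\ldots,n$ choose $J_k\subset J_{k-1}$ that minimizes $w_{m-k}(J_k)$ under the condition that $J_{k-1}\setminus J_k$ is scattered. There are finitely many candidates, and $J_{k-1}$ itself is one of them. It is enough to show that $J_n$ is empty.

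Suppose that $i\in J_n$, and consider the non-decreasing functions
$$v_k(t)=w_{m-k}(J_k(i,t)),\qquad 0<t\leq T_i,\quad 0\leq k\leq n.$$
We claim that for $k=1,\ldots,n$
\begin{equation}\label{eq:growth}
v_{k-1}(t)\geq\frac12\int_0^t v_k(s)\,ds.
\end{equation}

For $0<s\leq t$ let $\Sigma(s)$ be the set of $j\in J_{k-1}$ such that $\beta_j$ meets the sphere of radius $s$ centered at $z_i$. We compare $J_k$ with
$$J'=\big(J_k\setminus J_k(i,s)\big)\cup\Sigma(s).$$
A cluster of $J_{k-1}\setminus J'$ does not meet this sphere. Hence it either lies in $D(z_i,s)\subset D_i$, or is disjoint from $D(z_i,s)$. In the second case the indices of its balls belong neither to $J'$ nor to $J_k(i,s)$, and so they do not belong to $J_k$. The cluster then lies in a cluster of the scattered set $J_{k-1}\setminus J_k$. Thus $J_{k-1}\setminus J'$ is scattered. By minimality $w_{m-k}(J_k)\leq w_{m-k}(J')$, which gives
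$$v_k(s)\leq w_{m-k}(\Sigma(s)).$$
Now $\Sigma(s)\subset J_{k-1}(i,t)$, and the values of $s$ for which $\Sigma(s)$ contains a given $j$ lie in an interval of length $2r_j$. Therefore
$$\int_0^t v_k(s)\,ds\leq\sum_{j\in J_{k-1}(i,t)}2r_j\cdot r_j^{m-k}=2v_{k-1}(t),$$
which is (\ref{eq:growth}).

Next we show that for $k=n-1,\ldots,0$
\begin{equation}\label{eq:lower}
v_k(t)>\Big(\frac t{2m}\Big)^{m-k},\qquad 0<t\leq T_i.
\end{equation}
Let $\theta=m-n+1\in(0,1]$. Since $i\in J_n\subset J_{n-1}$ and $z_i\in\beta_i$, we have $v_{n-1}\geq r_i^\theta$ and $v_n\geq r_i^{\theta-1}$. Together with (\ref{eq:growth}) this gives
$$v_{n-1}(t)\geq\max\Big\{r_i^\theta,\ \frac t2\,r_i^{\theta-1}\Big\}\geq\Big(\frac t2\Big)^\theta>\Big(\frac t{2m}\Big)^\theta.$$
(Use the first term of the maximum if $r_i\geq t/2$, and the second otherwise.) This is (\ref{eq:lower}) for $k=n-1$. If (\ref{eq:lower}) holds for some $k\geq1$, then by (\ref{eq:growth})
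$$v_{k-1}(t)>\frac12\int_0^t\Big(\frac s{2m}\Big)^{m-k}ds=\frac m{m-k+1}\Big(\frac t{2m}\Big)^{m-k+1},$$
so it holds for $k-1$.

For $k=0$ and $t=T_i$ inequality (\ref{eq:lower}) contradicts (\ref{eq:density}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover} for $m>1$]
The required properties of $E$ have already been established. Let $U_1,\ldots,U_N$ be the clusters of the $n$ scattered sets from Lemma \ref{split}. They cover $Z$. Different clusters of the same set are disjoint, which gives (a). For each $a$ choose a ball $D_{i(a)}\supset U_a$ and let $p_a=z_{i(a)}$. Then (c) holds, as $T_{i(a)}<R/2$.

To check (b), let $D_i$ have the largest radius among the balls $D_{i(a)}$ with $x\in U_a$. Then $\|x-z_i\|\leq T_i$, and $\|p_a-x\|\leq T_i$ for all these $a$. So $x$ and all these points $p_a$ lie in the convex set $D(z_i,2T_i)\subset E$.
\end{proof}

\section{Construction of the isoperimetric extension}

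\subsection{The map to the nerve.}

Apply Proposition \ref{cover} to $Z$, and let $\Omega=\bigcup_aU_a$. Put $g_a(x)=\dist(x,B\setminus U_a)$ and $g=\sum_ag_a$. The function $g$ is continuous on $B$ and positive exactly on $\Omega$. Define
$$K=\bigcup_{x\in\Omega}\conv\{p_a: x\in U_a\},\qquad \phi:\Omega\to K,\quad \phi(x)=\sum_a\frac{g_a(x)}{g(x)}\,p_a.$$
Only finitely many convex hulls occur here, so by (a) the set $K$ is a polyhedron of dimension $\leq n-1$. By (b),
\begin{equation}\label{eq:inE}
K\subset E\qquad\text{and}\qquad[x,\phi(x)]\subset E\ \text{ for all }x\in\Omega.
\end{equation}
By (c), $\|x-\phi(x)\|<2nh^{1/m}$. On the compact set $Z$ the functions $g_a$ are Lipschitz and $g$ has a positive minimum, so $\phi|_Z$ is Lipschitz. This proves Corollary \ref{boxing}.

\subsection{Proof of Theorem \ref{full}.}

All points $p_a$ lie in the convex set $C$, so $K\subset C$. Define $H:K\times[0,1]\to C$ by $H(y,t)=(1-t)p_1+ty$. We will use only that $H$ is continuous, that
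\begin{equation}\label{eq:ends}
H(y,0)=p_1,\qquad H(y,1)=y,
\end{equation}
and that its image $W\subset C$ is a polyhedron of dimension $\leq n$.

Let $\lambda(x)=2\min\{1,\ g(x)/\min_Zg\}$. This continuous function equals $2$ on $Z$ and is positive exactly on $\Omega$. Define $\Psi:C\to C$ by
$$\Psi(x)=\begin{cases}
p_1,&\lambda(x)=0,\\
H(\phi(x),\lambda(x)),&0<\lambda(x)\leq1,\\
(2-\lambda(x))\,\phi(x)+(\lambda(x)-1)\,x,&1\leq\lambda(x)\leq2.
\end{cases}$$
The last two formulas agree when $\lambda(x)=1$. Since $K$ is compact, $H(y,t)\to p_1$ uniformly in $y$ as $t\to0$. Hence $\Psi$ is continuous. It is the identity on $Z$, and $\Psi(C)\subset E\cup W$ by (\ref{eq:inE}).

By Dugundji's theorem $f$ has a continuous extension $\tilde f:X\to C$. The map $F=\Psi\circ\tilde f$ also extends $f$, and it satisfies (\ref{eq:main}). As $n<m+1$, we have $\HC_{m+1}(W)=0$. So by (\ref{eq:mono})
$$\HC_{m+1}(F(X))\leq\HC_{m+1}(E)\leq\HC_m(E)^{\frac{m+1}m}\leq c(m)^{m+1}h^{\frac{m+1}m},$$
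which is (\ref{eq:iso}).

It remains to treat the set $P$. Since $F(X)\subset(E\cap C)\cup W$ and $E\cap C\subset P$, it is enough to choose $H$ with values in $P$. The polyhedron $K\subset E\cap C$ and the point $p_1\in Z$ lie in $P$. As $\dim K\leq n-1$ and $P$ is $(n-1)$-connected, extending over the skeleta one at a time gives a continuous map $H_0:K\times[0,1]\to P$ satisfying (\ref{eq:ends}). Its image is compact, so for some $\eta>0$ all points of $C$ within distance $\eta$ of this image lie in $P$.

Triangulate $K\times[0,1]$ by affine simplices, with both ends as subcomplexes, so finely that the image of each simplex under $H_0$ has diameter less than $\eta$. Let $H$ be affine on each simplex and equal to $H_0$ at the vertices. Then $H$ takes values in $C$ and is $\eta$-close to $H_0$, so it takes values in $P$. It satisfies (\ref{eq:ends}), because $H_0$ is already affine on both ends. Its image is a polyhedron of dimension $\leq n$. This completes the proof of Theorem \ref{full}, and with it of Theorem \ref{iso}. \qed

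\medskip\noindent
{\bf Remark.} If $m\leq1$ and $C=B$, then Theorem \ref{full} holds with $R=h^{1/m}$. In subsection \ref{small} let $p_a$ be the center of the $a$th ball, let $U_a$ be the part of this ball in a sufficiently small neighbourhood of $Z$, and let $E$ be the union of the segments $[x,p_a]$ with $x\in U_a$. Then $E$ lies in the union of the balls and in $N_R(Z)$, and it contains all points $p_a$. The rest of the proof is unchanged.

\end{document}
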